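\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{On integrability of (2+1)-dimensional systems of conservation laws in Godunov's form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $(2+1)$-dimensional systems in Godunov's form which are integrable by the method of hydrodynamic reductions, for any number $m\geq 3$ of components and an irreducible dispersion curve. Apart from linearisable systems there are three families: rational, trigonometric and elliptic. In particular, the genus of the dispersion curve is at most one. The elliptic family contains systems with a strictly convex entropy, and it disproves a conjecture of Ferapontov, Odesskii and Stoilov. Integrable systems with a convex quadratic entropy are found in closed form for every $m$. The harmonic case of the two-component classification of Ferapontov and Khusnutdinova turns out to have no multi-component analogue.
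\end{abstract}

\section{Introduction}

This paper deals with $m$-component systems of conservation laws in Godunov's form \cite{God},
\begin{equation}
(F^0_\alpha)_t+(F^1_\alpha)_x+(F^2_\alpha)_y=0,\qquad F^a_\alpha=\partial F^a/\partial u^\alpha,\quad \alpha=1,\dots,m.
\label{sys}
\end{equation}
Such a system has an additional conservation law with components $\sum u^\alpha F^a_\alpha-F^a$. If $F^0$ is strictly convex, this law is a convex entropy and the system is symmetric hyperbolic. We combine the potentials into a vector $F=(F^0,F^1,F^2)$ and put $B=d^2F$, $T=d^3F$. These are symmetric forms with values in $\mathbb C^3$. The pair $(B,T)$ at a point will be called the \emph{jet} of the system. All functions are analytic, all statements are local, and terms of $F$ which are affine in $u$ are ignored. Throughout we assume that the dispersion relation
$$
\det(\xi\cdot B)=0,\qquad \xi=(\xi_0,\xi_1,\xi_2),
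$$
is given by an \emph{irreducible} polynomial of degree $m$.

An $n$-component hydrodynamic reduction is a substitution $u=u(R^1,\dots,R^n)$ which takes solutions of two commuting flows $R^i_t=\lambda^iR^i_x$, $R^i_y=\mu^iR^i_x$ to solutions of (\ref{sys}). Let $\xi^i$ be proportional to $(\lambda^i,1,\mu^i)$, and let $r_i=\partial_iu$, where $\partial_i=\partial/\partial R^i$. Together with the commutativity conditions \cite{Ts}, the equations of a reduction read
\begin{equation}
\xi^i\cdot B(r_i,\,\cdot\,)=0,\qquad \partial_j\xi^i\in\langle\xi^i,\xi^j\rangle,\quad i\ne j.
\label{red}
\end{equation}

\medskip
{\bf Definition} \cite{FK1}. {\it A system is integrable if, for every $n$, its $n$-component reductions depend on $n$ arbitrary functions of one variable.}
\medskip

As in \cite{OS3}, this means that equations (\ref{red}) are in involution. Thus, near a generic initial configuration, the pair $(\xi^i,r_i)$ can be prescribed on the $R^i$-axis subject only to the first equation (\ref{red}). Modulo scalings of $\xi^i$ and reparametrisations of $R^i$, this leaves $n$ functions.

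Ferapontov and Khusnutdinova \cite{FK1} classified integrable systems (\ref{sys}) with $m=2$ and $F^0=|u|^2/2$. They found a quadratic case, in which a linear combination of $F^1$ and $F^2$ is quadratic, and a harmonic case, which leads to the Boyer--Finley equation. In \cite{FK2} they characterised all integrable two-component systems and showed that these admit Godunov's form. For $m\geq3$, the Haantjes tensor gives a necessary condition \cite{FK3}. It was used in \cite{FMS} to classify three-component systems with $F^0=|u|^2/2$ and a second quadratic potential having distinct eigenvalues. Examples with any number of components were constructed by Odesskii and Sokolov from rational curves and hypergeometric functions \cite{O,OS1}, and from elliptic curves \cite{OS2}. Ferapontov, Odesskii and Stoilov brought the hypergeometric systems to Godunov's form. They conjectured that every integrable system with a Godunov form belongs to this family or to its degenerations \cite[Sect.~5, Remark 3]{FOS}.

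We give a complete classification for all $m\geq3$. The form (\ref{sys}) is preserved by affine changes of $u$ and by the projective transformations
\begin{equation}
\tilde u=u/(1+\ell(u)),\qquad \tilde F=F/(1+\ell(u)),
\label{proj}
\end{equation}
with $\ell$ linear, which mix the equations with the additional conservation law. If $F$ and $dF$ vanish at $u=0$, then (\ref{proj}) leaves $B$ unchanged at this point and adds $\ell(X)B(Y,Z)+\text{cyclic}$ to $T(X,Y,Z)$. A system is called \emph{trivial} if such transformations make $F$ quadratic.

The jets of nontrivial integrable systems will be written as
\begin{align}
B(r(z),r(w))&=S(z-w)\,\xi(z)\times\xi(w),\label{B}\\
T(r(z),r(w),r(v))&=K(z;w,v)\,\xi(w)\times\xi(v)+\text{cyclic}.\label{T}
\end{align}
Here $\xi(z)$ is a triple of functions from a space $\cH$, and the components of $r(z)$ form a basis of an $m$-dimensional space $\cL$. There are three cases.

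\medskip\noindent
{\bf Rational case.} Here $S=1/z$, and $\cH$, $\cL$ consist of polynomials of degree at most $m$ and $m-1$, respectively. Further,
$$
K=\frac{q_0(z)+q_1(z)(w+v)+q_2(z)wv}{(z-w)(z-v)(w-v)},
$$
where the $q_k$ are polynomials of degree at most $m+1$.

\medskip\noindent
{\bf Trigonometric case.} Here $S=\coth z$, and $\cH$, $\cL$ consist of polynomials $a_0+\dots+a_mZ^m$ in $Z=e^{2z}$ with $a_0=a_m$ and $a_0=-a_m$, respectively. Further,
$$
K=\frac{c(z)}{\sinh(z-w)\sinh(z-v)\sinh(w-v)}+d(z)\coth(w-v),
$$
where $d\in\cL$ and $c$ is any polynomial in $Z$ of degree at most $m$.

\medskip\noindent
{\bf Elliptic case.} Here $S=\sqrt{\wp(z)-e_1}\sim 1/z$, where $\wp$ has periods $1,\tau$ and $e_1$ is any of its three values at the half-periods. Under a shift by a period $S$ is multiplied by $\pm1$, and at least one of the periods $1,\tau$ changes its sign. The spaces $\cH$, $\cL$ consist of entire functions with the same multipliers as $\theta_1^m$ and $S\theta_1^m$, respectively. Further,
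$$
K=c(z)\left[S'(z-w)S(z-v)+S(z-w)^2S(w-v)\right]+d(z)S(w-v),\quad c,d\in\cL .
$$

{\bf Theorem 1.} {\it Let $m\geq3$. At every point, the jet of a nontrivial integrable system (\ref{sys}) is rational, trigonometric or elliptic. In particular, the dispersion curve has genus at most one. Conversely, every jet of one of these types with an irreducible dispersion curve is the jet of a unique integrable system.}

\medskip
Generic systems of the last two types have explicit potentials. In the elliptic case the fields are $p_1,\dots,p_{m-1},\tau$, and
\begin{equation}
F=\sum_{1\le\alpha<\beta\le m}k_\alpha\times k_\beta\ \Lambda(p_\alpha-p_\beta,\tau),\qquad p_m=0.
\label{ell}
\end{equation}
The $k_\alpha\in\mathbb C^3$ are constants, and $\Lambda$ is an elliptic analogue of the dilogarithm, $\Lambda_{zz}=S$, normalised in Example 3.

\medskip
{\bf Theorem 2.} {\it For every $m\geq3$ and generic $k_\alpha$, the system with potentials (\ref{ell}) is integrable and has an irreducible dispersion curve of genus one. Among these systems there are real ones with $F^0$ strictly convex.}
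\medskip

The hypergeometric systems have rational dispersion curves, and a limit of rational curves has only rational components. Theorem 2 therefore disproves the conjecture of \cite{FOS}, and Theorem 1 is its corrected form.

The last result extends the classification of \cite{FK1} to any number of components.

\medskip
{\bf Theorem 3.} {\it Let $m\geq3$. A real nonlinear system
$$
u^\alpha_t+(f_\alpha)_x+(g_\alpha)_y=0
$$
with an irreducible dispersion curve is integrable if and only if, after a rotation of $u$ and a linear change of $x,y$, one has $g=\frac12\sum\lambda_\alpha(u^\alpha)^2$ and
\begin{equation}
\begin{aligned}
f_{\alpha\beta}&=(\lambda_\alpha-\lambda_\beta)\frac{\rho_\alpha\rho_\beta}{p_\alpha-p_\beta}\qquad(\alpha\ne\beta),\\
f_{\alpha\alpha}&=-\sum_{\beta\ne\alpha}(\lambda_\alpha-\lambda_\beta)\Big(\frac{\rho_\beta^2}{p_\alpha-p_\beta}+\sigma_\beta\Big).
\end{aligned}
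\label{f}
\end{equation}
Here the $\lambda_\alpha$ are real constants, and $p_\alpha,\rho_\alpha,\sigma_\alpha$ are real functions of $u^\alpha$ alone, with $\rho_\alpha\neq0$ and the $p_\alpha$ distinct. They solve
\begin{equation}
p'=a(p)/\rho,\qquad \rho'=a'(p)/3,\qquad \sigma'=\rho\,a''(p)/6,
\label{ode}
\end{equation}
where $a$ is a real polynomial of degree at most three, the same for all $\alpha$.}

\medskip
{\bf Remark 1.} The generic potential (\ref{f}) is the equianharmonic multi-component example of \cite{FMS}; see also \cite{OS4}. What is new in Theorem 3 is that there are no other systems, for any $m$, and that the second quadratic potential need not be assumed.

{\bf Remark 2.} Formula (\ref{B}) is the known representation of a symmetric pencil as a Bezoutian built from a Cauchy kernel; compare \cite{BV}. The restriction on the kernel will come from a functional equation of the kind studied in \cite{BC}. We solve it by expansion near the diagonal, as was done for a different equation in \cite{OS4}.

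\medskip
Section 2 constructs examples of the three types and proves Theorem 2. Theorems 1 and 3 are proved in Sections 3 and 4.

\section{Examples}

All examples follow one scheme. We introduce vector fields $G_w$, depending on a parameter $w$, which act on the fields and on a spectral variable $z$. We set $r(w)=G_wu$ and find a vector $\xi(z)$ such that
\begin{align}
B(r(z),r(w))&=\kappa\,S(z-w)\,\xi(z)\times\xi(w),\label{E1}\\
G_w\xi(z)&=\beta(z,w)\,\xi(w)\mod \xi(z),\label{E2}
\end{align}
where $\kappa\neq0$ does not depend on $z,w$. For generic values of the parameters, $\xi$ maps the spectral curve birationally onto a plane curve of degree $m$.

Let a generic line meet this curve at $z_1,\dots,z_m$, and let $\eta$ be another point of the line. By (\ref{E1}), the matrix $\eta\cdot B(r(z_k),r(z_l))$ is diagonal and nondegenerate. Hence the $r(z_k)$ form a basis, and $\xi(z)\cdot B(r(z),\,\cdot\,)=0$. So $\xi(z)$ parametrises the dispersion curve, which is therefore irreducible.

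Now let $\partial_j$ act as $\chi_jG_{z_j}$ on the fields and on $z_i$, $i\ne j$. In each example these equations, supplemented by equations for $\partial_j\chi_i$, form a Gibbons--Tsarev system which is known to be in involution. By (\ref{E1}) and (\ref{E2}), the vectors $\xi^i=\xi(z_i)$ and $r_i=\chi_ir(z_i)$ solve (\ref{red}). Thus (\ref{E1}) and (\ref{E2}) imply integrability.

\medskip
{\bf Example 1.} This is the hypergeometric family of \cite{O,OS1}, whose Godunov form was found in \cite{FOS}. We derive it in the form needed later. Take real numbers $p_1<\dots<p_{m+3}$ and constants $s_\alpha\in(0,\frac12)$ with $\sum s_\alpha=1$. Put
$$
c=c_0\prod(z-p_\alpha),\quad \Phi=\prod(z-p_\alpha)^{s_\alpha},\quad
P=\int_{p_1}^z\frac{\Phi\,\xi}{c}\,dz,\quad \zeta=\int_{p_1}^z\frac{dz}{\Phi^{2}},
$$
where $c_0\ne0$ is constant and $\xi$ is a triple of polynomials of degree at most $m$. The functions $P$ and $\zeta$ are holomorphic outside the cut $[p_1,p_{m+3}]$, including infinity. On $I_\alpha=[p_\alpha,p_{\alpha+1}]$ the lower and upper boundary values of $\Phi$ satisfy $\Phi_-=\mu_\alpha\Phi_+$, with constant $\mu_\alpha\neq1$.

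The $m+2$ values $P_+(p_2),\dots,P_+(p_{m+3})$ obey one linear relation with constant coefficients, namely $\oint dP=0$. If they all vanish, then $P/\Phi$ is entire and zero at infinity, so $\xi=0$. Consequently any initial $\xi$ extends uniquely to a function of the $p_\alpha$ for which these values are constant. Let
$$
G_wz=\frac{c(w)}{z-w},\qquad G_wp_\alpha=\frac{c(w)}{p_\alpha-w}.
$$
The corresponding system for reductions is the original Gibbons--Tsarev system \cite{GT}, with the $p_\alpha$ as additional points of zero weight. The function $G_wP/\Phi$ has no jump on the cut, is bounded at the $p_\alpha$ and vanishes at infinity. Its only pole is at $w$, whence
$$
G_wP(z)=\Phi(z)\,\xi(w)/(z-w).
$$
Differentiation in $z$ gives (\ref{E2}) with
\begin{equation}
\beta(z,w)=-\frac{c(z)}{(z-w)^2}+\frac{e(z)}{z-w},\qquad e=c\sum\frac{s_\alpha}{z-p_\alpha}.
\label{betarat}
\end{equation}

Set $h_\alpha=\frac12\int_{I_\alpha}P_+\times dP_+$. Since the values of $P_+$ at the endpoints are constant,
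$$
G_wh_\alpha=\int_{I_\alpha}\omega_+,\qquad \omega=G_wP\times dP=\frac{\Phi(z)^2\,\xi(w)\times\xi(z)}{(z-w)\,c(z)}\,dz .
$$
The form $\omega$ is holomorphic outside the cut. The function $V^\alpha=\zeta_+-\mu_\alpha^2\zeta_-$ is constant along $I_\alpha$, and $V^1=0$. The jump of $\zeta\omega$ on $I_\alpha$ is $V^\alpha\omega_+$. Integrating $\zeta\omega$ and $(G_v\zeta)\,\omega$ around the cut, we obtain
$$
\sum_{\alpha=2}^{m+2}V^\alpha G_wh_\alpha=0,\qquad
\sum_{\alpha=2}^{m+2}G_vV^\alpha\,G_wh_\alpha=-2\pi i\,\frac{\xi(v)\times\xi(w)}{v-w}.
$$
The $G_w$ span the tangent space of the variables $p_\alpha$, so $\sum V^\alpha dh_\alpha=0$. Choose a nonzero component $V^*$, and let $u^\alpha=V^\alpha/V^*$ for the other $m$ indices. Then $F=\sum V^\alpha h_\alpha/V^*$ satisfies $dF=\sum h_\alpha du^\alpha$. The second identity shows that the $u^\alpha$ are independent. Hence $F$ is a function of $u$, and (\ref{E1}) holds with $S=1/z$.

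\medskip
{\bf Example 2.} Let $k_\alpha\in\mathbb C^3$ and $\nu\neq0,\pm1$ be constants, and let
$$
F=\sum_{\alpha<\beta}k_\alpha\times k_\beta\Big[\Lambda(u^\alpha-u^\beta)+\frac\nu2\big((u^\alpha)^2-(u^\beta)^2\big)\Big],\qquad \Lambda'(z)=\ln\sinh z .
$$
Put
$$
P=\sum k_\alpha\big(\ln\sinh(z-u^\alpha)+\nu z\big),\qquad \xi=P',
$$
$$
G_wz=\coth(z-w)-1/\nu,\qquad G_wu^\alpha=\coth(u^\alpha-w)-1/\nu .
$$
Pseudopotentials of this logarithmic kind belong to the genus zero Whitham hierarchy \cite{Kr}; related systems appear in \cite{OS4}. For reductions one has $\partial_j\chi_i=-2\chi_i\chi_j/\sinh^2(z_i-z_j)$. The terms $1/\nu$ are removed by a common shift of all $z_i$ and $u^\alpha$, because $\partial_j\chi_i=\partial_i\chi_j$. What remains is the trigonometric Gibbons--Tsarev system \cite[Sect.~3.3]{FK1}.

The addition formula for $\coth$ gives
$$
G_w\big(\ln\sinh(z-u^\alpha)+\nu z\big)=\coth(z-w)\big(\coth(w-u^\alpha)+\nu\big).
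$$
Thus $G_wP(z)=\coth(z-w)\xi(w)$, and (\ref{E2}) holds with $\beta=S'(z-w)$, $S=\coth$. The same formula gives $G_wF_\alpha=\coth(u^\alpha-w)\,k_\alpha\times\xi(w)$. This is the residue at $z=u^\alpha$ of $\coth(z-w)\,\xi(z)\times\xi(w)$, a function whose values at $z=\pm\infty$ are $(1\pm\nu)\sum k_\alpha\times\xi(w)$. Its partial fraction expansion is therefore
$$
\coth(z-w)\,\xi(z)\times\xi(w)=\sum_\alpha\big(\coth(z-u^\alpha)+1/\nu\big)G_wF_\alpha .
$$
This is (\ref{E1}) with $\kappa=-1$.

\medskip
{\bf Example 3.} Let $S_k=\sqrt{\wp-e_k}\sim1/z$ and $S=S_1$. Define
$$
L(z,\tau)=\frac12\ln\frac{S_2-S_3}{S_2+S_3},\qquad \Lambda(z,\tau)=\int_0^zL\,dz .
$$
Then $L_z=S$, and $L$ is even up to a constant. A shift by a period multiplies $L$ by the same sign as $S$ and adds an integer multiple of $\pi i$. The function $L$ is the logarithm of a Jacobi function, known from the dispersionless DKP hierarchy, where (\ref{low}) below also has a counterpart \cite{AZ,SZ}.

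Take the potentials (\ref{ell}), put $\xi(z)=\sum k_\alpha S(z-p_\alpha)$ and $E=\theta_1'/\theta_1$, and let
$$
G_wz=E(z-w)+E(w),\quad G_wp_\alpha=E(p_\alpha-w)+E(w),\quad G_w\tau=-2\pi i .
$$
With $\partial_j\chi_i=2\chi_i\chi_jE'(z_i-z_j)$, this gives the elliptic Gibbons--Tsarev system \cite[eqs.~(35), (52)]{OS3}. We claim that
\begin{equation}
G_wL(z-p_\alpha)=S(z-w)S(w-p_\alpha).
\label{low}
\end{equation}
The left hand side is $\big(E(z-w)-E(p_\alpha-w)\big)S(z-p_\alpha)-2\pi iL_\tau(z-p_\alpha)$. If $S(z+\tau)=\epsilon S(z)$, then $L_\tau(z+\tau)=\epsilon(L_\tau(z)-S(z))$, while $E(z+\tau)=E(z)-2\pi i$. So both sides of (\ref{low}) have the multipliers of $S$. They also have the same single pole, at $z=w$. An entire function with these multipliers is zero, which proves (\ref{low}). Differentiation in $z$ gives (\ref{E2}) with $\beta=S'(z-w)$.

Identity (\ref{E1}), with $\kappa=-1$, will follow once we show that
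$$
\varphi=d^2\Lambda(G_z,G_w)+S(z-w)\big[S(z-p_\alpha)S(w-p_\beta)-S(z-p_\beta)S(w-p_\alpha)\big]
$$
vanishes. Here $d^2\Lambda$ is the Hessian of $\Lambda(p,\tau)$ at $p=p_\alpha-p_\beta$, so that
$$
d^2\Lambda(G_z,G_w)=\big(E(p_\alpha-z)-E(p_\beta-z)\big)\,G_wL(p)-2\pi i\,G_w\Lambda_\tau(p).
$$
The function $\varphi$ is elliptic in $z$, and its poles cancel by (\ref{low}). Being symmetric in $z,w$, it depends on $p$ and $\tau$ only.

Near $p=0$, the function $\Lambda-p\ln p$ is holomorphic and vanishes at $p=0$, and $G_zp=O(p)$. Hence $\varphi$ is holomorphic there and $\varphi(0)=0$. A shift of $p_\alpha$ by a period is a linear change of the fields which preserves $G_z$. It takes $\Lambda$ to $\pm\Lambda+{\rm const}\cdot p$ plus a function of $\tau$, and so takes $\varphi$ to $\pm\varphi$ plus a function of $\tau$. Thus $\varphi_p$ is entire with the multipliers of $S$, and $\varphi=0$.

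The functions $S(z-p_\alpha)$ span a complete linear system of degree $m\geq3$ on the elliptic curve. For generic $k_\alpha$ the map $\xi$ is therefore birational, and the first part of Theorem 2 follows.

To obtain a convex entropy, take $\tau=is$ with $s>0$ and order the roots so that $e_3>e_1>e_2$. Then $e_3-e_2=\pi^2\theta_3(0)^4$, and
$$
\Lambda=p\ln p-p+l(s)\,p+O(p^3),\qquad l=\tfrac12\ln\frac{e_3-e_2}{4}=\ln\frac\pi2+4e^{-\pi s}+\dots
$$
In the real variables $(p,s)$ we have $\Lambda_{pp}=1/p+O(p)$, and the Hessian determinant is $l''-l'^2+O(p^2)$. So $\Lambda$ is strictly convex for large $s$ and sufficiently small $p>0$. Choose real $k_\alpha=(*,1,0)$ for $\alpha<m$ and $k_m=(*,0,1)$. Then $F^0=\sum_{\alpha<m}\Lambda(p_\alpha,is)$ is strictly convex for small $p_1>\dots>p_{m-1}>0$. A small real perturbation makes the $k_\alpha$ generic and preserves convexity near a given point. This completes the proof of Theorem 2.

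\section{Classification of integrable systems in Godunov's form}

\subsection{Integrability conditions}

Consider configurations consisting of a point $u$, smooth points $\xi^i$ of its dispersion curve, and nonzero vectors $r_i$ with $\xi^i\cdot B(r_i,\,\cdot\,)=0$. The vector $B(r_i,r_i)$ is a nonzero multiple of the gradient of $\det(\xi\cdot B)$ at $\xi^i$, so it represents the tangent line. Whenever $\xi^j$ is not on this line, we define
\begin{equation}
b_{ij}=-\frac{T(r_i,r_i,r_j)}{\xi^j\cdot B(r_i,r_i)},\qquad \beta_{ij}=\xi^i\cdot b_{ij},\qquad \gamma_{ij}=\xi^j\cdot b_{ij}.
\label{b}
\end{equation}
Let $D_j$ be the derivation given by
$$
D_ju=r_j,\qquad D_j\xi^i=\beta_{ij}\xi^j,\qquad D_jr_i=\gamma_{ij}r_i+\gamma_{ji}r_j\qquad(i\neq j).
$$

{\bf Lemma 1.} {\it For $m\geq3$, the system (\ref{sys}) is integrable if and only if the following identities hold for distinct $i,j,k$:
\begin{gather}
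\xi^i\cdot T(r_i,r_j,\,\cdot\,)+\beta_{ij}\,\xi^j\cdot B(r_i,\,\cdot\,)+\gamma_{ji}\,\xi^i\cdot B(r_j,\,\cdot\,)=0,\label{H}\\
D_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad D_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}+\gamma_{ij}\gamma_{jk}-\gamma_{ij}\gamma_{ik}.\label{D}
\end{gather}}
Condition (\ref{H}) expresses the existence of double waves, and so is a form of the Haantjes condition of \cite{FK3}.

\medskip
{\it Proof.} Take a three-component reduction through a generic configuration. Write $\partial_j\xi^i=\alpha_{ij}\xi^i+\tilde\beta\xi^j$ and $W=\partial_i\partial_ju$. Differentiating (\ref{red}), we get
\begin{equation}
\xi^i\cdot T(r_i,r_j,\,\cdot\,)+\tilde\beta\,\xi^j\cdot B(r_i,\,\cdot\,)+\xi^i\cdot B(W,\,\cdot\,)=0.
\label{W}
\end{equation}
Evaluation on $r_i$ gives $\tilde\beta=\beta_{ij}$.

The line through $\xi^i$ and $\xi^j$ meets the curve at $m$ distinct points $\eta^1=\xi^i$, $\eta^2=\xi^j$, $\eta^3,\dots,\eta^m$. Their kernel vectors $X_1=r_i$, $X_2=r_j$, $X_3,\dots,X_m$ form a basis in which $\eta\cdot B$ is diagonal for every $\eta$ on the line. Let $W=\sum W^lX_l$ and $l\geq3$. Evaluate (\ref{W}) on $X_l$, and do the same with $i,j$ interchanged. This shows that the vector
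$$
T(X_1,X_2,X_l)+W^lB(X_l,X_l)
$$
is orthogonal to all points of the line. In particular, $\eta^l\cdot T(X_1,X_2,X_l)=0$. Since the line is generic, any two of the $m$ points can play the role of $\xi^i,\xi^j$. Hence also $\eta^1\cdot T(X_1,X_2,X_l)=0$, and $W^l=0$. Evaluating (\ref{W}) on $r_j$ and using the symmetry in $i,j$, we find $W=\gamma_{ij}r_i+\gamma_{ji}r_j$. Now (\ref{W}) becomes (\ref{H}).

Thus $\partial_j$ differs from $D_j$ only by scalings of the $\xi^i$. These do not affect $\gamma_{ij}$, while $\beta_{ij}$ has degree $1$ in $\xi^i$ and degree $-1$ in $\xi^j$. Both $\xi^i,\xi^j,\xi^k$ and $r_i,r_j,r_k$ are linearly independent. The coefficient of $\xi^j$ in $\partial_k\partial_j\xi^i=\partial_j\partial_k\xi^i$ and the coefficient of $r_i$ in $\partial_k\partial_jr_i=\partial_i\partial_kr_j$ give (\ref{D}). By continuity the identities hold wherever their terms are defined.

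Conversely, (\ref{H}) says that $D_j$ preserves the relations $\xi^i\cdot B(r_i,\,\cdot\,)=0$. By (\ref{D}), both $D_kD_j\xi^i$ and $D_kD_jr_i$ are symmetric in $j,k$. So the system $\partial_j=D_j$ is compatible for every $n$. By Darboux's theorem \cite{Dar} it has a solution with $(\xi^i,r_i)$ prescribed on the $R^i$-axes. $\square$

\medskip
{\bf Lemma 2.} {\it An integrable system is determined by its jet at one point. The jets of integrable systems form a closed analytic subset of the set of all jets with an irreducible dispersion curve.}

\medskip
{\it Proof.} Evaluate (\ref{H}) on $r_k$, apply $D_l$ and use (\ref{D}). This expresses $\xi^i\cdot d^4F(r_i,r_j,r_k,r_l)$ rationally through $B$, $T$ and the configuration. Permuting $i,j,k$, we obtain the whole vector $d^4F(r_i,r_j,r_k,r_l)$.

Fix a jet $J_0$ and four generic lines. Their intersections with the dispersion curve give four bases of kernel vectors, which depend holomorphically on $B$. Taking the four arguments from these bases, we see that integrable systems satisfy
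$$
d^4F=\Psi(d^2F,d^3F),
$$
where $\Psi$ is holomorphic on a full neighbourhood of $J_0$ in the space of jets. On each ray issuing from the base point, this is a system of ordinary differential equations for $(B,T)$. Its solutions define a function $F_J(u)$ with jet $J$, holomorphic in $(J,u)$. An integrable system with jet $J$ must have $F=F_J$. Hence $J$ is the jet of an integrable system exactly when $F_J$ satisfies (\ref{H}) and (\ref{D}). These are holomorphic conditions on $J$. $\square$

\subsection{The functional equation}

We now solve (\ref{H}) at a single point $u$. Let $z$ be a local coordinate on the normalisation $\Sigma$ of the dispersion curve. Let $\xi(z)$ be the corresponding point of the curve and $r(z)$ its kernel vector. The vector $B(r(z),r(w))$ is orthogonal to both $\xi(z)$ and $\xi(w)$, so
$$
B(r(z),r(w))=S(z,w)\,\xi(z)\times\xi(w)
$$
with an antisymmetric $S$. For generic $w$, the only pole of $S(\cdot,w)$ is a simple pole at $z=w$. Working in a small disc and rescaling $r$, we may assume that $S=1/(z-w)+O(z-w)$.

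Write $T$ in the form (\ref{T}), that is, put
\begin{equation}
K(z;w,v)=\frac{\xi(z)\cdot T(r(z),r(w),r(v))}{\Delta},\qquad \Delta=\det(\xi(z),\xi(w),\xi(v)).
\label{K}
\end{equation}
Then (\ref{H}) is equivalent to
\begin{equation}
K(z;w,v)=\beta(z,w)S(z,v)-\gamma(w,z)S(w,v).
\label{K2}
\end{equation}
The symmetry of $T$ makes $K$ antisymmetric in $w,v$. This yields the functional equation
\begin{equation}
\beta(z,w)S(z,v)+\beta(z,v)S(z,w)=\big(\gamma(w,z)-\gamma(v,z)\big)S(w,v).
\label{FE}
\end{equation}
It shows that $\beta$ determines $\gamma(w,z)$ up to a function of $z$.

If $\beta=0$, then $K=d(z)S(w,v)$ and $T=d(z)B(r(w),r(v))+\text{cyclic}$. Fixing $w$ and $v$, we see that $d(z)$ is a linear function of $r(z)$. Such a jet will be called trivial, since a transformation (\ref{proj}) reduces it to $T=0$. Quadratic potentials satisfy (\ref{H}) and (\ref{D}). By Lemma 2, an integrable system with a trivial jet at one point is therefore trivial. From now on $\beta\neq0$.

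\medskip
{\bf Lemma 3.} {\it One has $\beta(z,w)=c(z)\,\partial_zS(z,w)+e(z)S(z,w)$. After a change of $z$ and a rescaling of $r$, either $S=1/(z-w)$, or $e=0$ and $S$ is $\coth(z-w)$ or $\sqrt{\wp(z-w)-e_1}$.}

\medskip
{\it Proof.} A generic point is not a flex, so by (\ref{b}) the functions $\beta(z,v)$ and $\gamma(v,z)$ have at most double poles at $v=z$. Put $v=z-\varepsilon$ in (\ref{FE}). The coefficient of $1/\varepsilon$ expresses $\beta(z,w)$ as a combination of $\partial_zS$ and $S$ with coefficients depending on $z$ only, which is the first claim.

If $c\ne0$, we rescale $r$ to make $e=0$, and then change $z$ to restore the unit residue of $S$. Thus we may assume that exactly one of $c,e$ is zero. Put $Y=1/S$. Near the diagonal,
\begin{equation}
Y(z,w)=h+\tfrac16\,a\big(\tfrac{z+w}2\big)h^3+O(h^5),\qquad h=z-w,
\label{Y}
\end{equation}
for some function $a$. Equation (\ref{FE}) reads
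$$
(c\,\partial_z+2e)\big[S(z,w)S(z,v)Y(w,v)\big]=\gamma(w,z)-\gamma(v,z).
$$
Apply $\partial_w\partial_v$, which annihilates the right hand side, and set $w=s+\varepsilon$, $v=s-\varepsilon$. With $\sigma(s)=S(z,s)$, the bracket equals
$$
2\varepsilon\sigma^2+\varepsilon^3\big(2\sigma\sigma''-2\sigma'^2+\tfrac43a\sigma^2\big)+O(\varepsilon^5).
$$
The operator $\partial_w\partial_v=\frac14(\partial_s^2-\partial_\varepsilon^2)$ turns it into
$$
2\varepsilon\big(2\sigma'^2-\sigma\sigma''-a\sigma^2\big)+O(\varepsilon^3)=2\varepsilon\,\frac{Y_{ss}-a(s)Y}{Y^3}+O(\varepsilon^3),
$$
where $Y=Y(z,s)$. The last fraction is annihilated by $c\,\partial_z+2e$. So it is independent of $z$, and it is zero if $c=0$. Using the antisymmetry of $Y=Y(z,w)$, we obtain
$$
Y_{ww}=a(w)Y+2b(w)Y^3,\qquad Y_{zz}=a(z)Y+2b(z)Y^3 .
$$
The compatibility condition of these two equations is
$$
b(w)\big(3Y_z^2+a(z)Y^2\big)=b(z)\big(3Y_w^2+a(w)Y^2\big).
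$$
Both brackets are $3+O(h^2)$, so $b$ is constant.

If $b=0$, then $Y=\varphi_1(z)\varphi_2(w)-\varphi_2(z)\varphi_1(w)$, where $\varphi_k''=a\varphi_k$. Taking $\varphi_1/\varphi_2$ as the new coordinate and rescaling $r$, we get $S=1/(z-w)$.

If $b\ne0$, then $e=0$ and the two brackets are equal. By (\ref{Y}) their difference is $2a'h^3+O(h^4)$, so $a$ is constant. Hence $S$ depends on $z-w$ only, and $S'^2=S^4+aS^2+b$. After a rescaling of $z$, this gives $S=\coth(z-w)$ if $a^2=4b$, and $S^2=\wp(z-w)-e_1$ otherwise. $\square$

\subsection{Rational, trigonometric and elliptic cases}

We first identify $\Sigma$. Fix a generic $w'$ and consider the meromorphic functions $z\mapsto S(z,w)/S(z,w')$ on $\Sigma$, with $w$ in the disc. Each has a simple pole at $w$, and its other poles lie in a finite set independent of $w$. They cannot all factor through a covering of degree greater than one, so they generate the function field of $\Sigma$. The same argument applies to the three kernels of Lemma 3 on the $z$-sphere, the $Z$-sphere and the torus $\mathbb C/\langle1,\tau\rangle$, respectively. Hence the coordinate $z$ identifies $\Sigma$ with the corresponding model curve.

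Multiplying $\xi$ and $r$ by a common factor changes neither $S$ nor the condition $e=0$. So we may take $\xi$ to be a triple of polynomials of degree $m$, or of theta functions of order $m$, without common zeros (also at infinity). In the elliptic case, a translation of $z$ gives $\xi\in\cH^3$. The $m$ components of $r(z)$ are linearly independent. They are linear combinations of the components of $S(z-w)\,\xi(z)\times\xi(w)$ for fixed values of $w$. In the rational and elliptic cases they therefore form a basis of $\cL$.

In the trigonometric case they span a hyperplane $\ker\phi$ in the space of polynomials of degree at most $m$ in $Z$. Put $\phi_k=\phi(Z^k)$, and let
$$
(\Pi p)(Z)=\phi\Big[(Z+W)\frac{p(Z)-p(W)}{Z-W}\Big],
$$
where $\phi$ acts in the variable $W$. Applying $\phi$ to (\ref{B}) gives $\xi\times\Pi\xi=0$, so $\Pi\xi$ is a constant multiple of $\xi=\sum\xi_{(k)}Z^k$. We have $\Pi1=0$ and
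$$
\Pi Z^k=\phi_0Z^k+2\phi_1Z^{k-1}+\dots+2\phi_{k-1}Z+\phi_k\qquad(k\geq1).
$$
Since $\xi_{(m)}\neq0$, comparing coefficients from the top gives $\Pi\xi=\phi_0\xi$, then $\phi_1=\dots=\phi_{m-1}=0$, and finally $\phi_m\xi_{(m)}=\phi_0\xi_{(0)}$. As $\xi_{(0)}\ne0$ too, both $\phi_0$ and $\phi_m$ are nonzero. A translation of $z$ makes them equal. Then $\xi\in\cH^3$ and $\ker\phi=\cL$.

It remains to find $K$. In the rational case $\beta$ has the form in (\ref{betarat}), with $c,e$ so far arbitrary. Equations (\ref{FE}) and (\ref{K2}) give
\begin{equation}
\begin{gathered}
\beta(z,w)=-\frac{Q(z;z,w)}{(z-w)^2},\qquad \gamma(w,z)=-\frac{Q(z;w,w)}{(z-w)^2},\\
K=\frac{Q(z;w,v)}{(z-w)(z-v)(w-v)},
\end{gathered}
\label{Q}
\end{equation}
where $Q=c(z)-e(z)(2z-w-v)+d(z)(z-w)(z-v)$ for some function $d$. Thus $Q=q_0+q_1(w+v)+q_2wv$ with $q_k=q_k(z)$. In the other two cases $\beta=c(z)S'(z-w)$, and a comparison of poles shows that
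$$
\partial_z\big[S(z-w)S(z-v)\big]=S(w-v)\big(S(z-v)^2-S(z-w)^2\big).
$$
Hence $\gamma(w,z)=-c(z)S(z-w)^2-d(z)$, and (\ref{K2}) gives the expressions for $K$ stated in the introduction. In the trigonometric case $d$ is redefined by adding $c$.

The global behaviour of the coefficients follows from (\ref{K}). At any given point $z$ of the model curve, $\Delta\neq0$ for generic $w,v$. So $K$ has the same regularity, growth and multipliers there as an element of $\cL$. The functions of $(w,v)$ which multiply the $q_k$, or $c$ and $d$, are linearly independent for every finite $z$. It follows that the $q_k$ are polynomials of degree at most $m+1$ in the rational case, and that $c,d\in\cL$ in the elliptic case.

In the trigonometric case, $1/(\sinh(z-w)\sinh(z-v))$ behaves as $4Ze^{-w-v}$ at $Z=0$ and as $4e^{w+v}/Z$ at $Z=\infty$. Hence $c=\sum_{k=-1}^{m+1}c_kZ^k$ and $d=\sum_{k=0}^md_kZ^k$. Since $\xi,\Delta\in\cH$ and $T\in\cL$ as functions of $z$, formula (\ref{K}) also gives $K|_{Z=0}=-\lim_{Z\to\infty}Z^{-m}K$. This means that
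$$
4c_{-1}e^{-w-v}+4c_{m+1}e^{w+v}+(d_0+d_m)\cosh(w-v)=0 .
$$
So $c_{-1}=c_{m+1}=0$ and $d\in\cL$. The first part of Theorem 1 is proved.

\subsection{Existence}

Take arbitrary data of one of the three types. The right hand sides of (\ref{B}) and (\ref{T}) are symmetric and have at most simple poles on the diagonals, so they have no poles. Their growth, multipliers and values at $Z=0,\infty$ show that they belong to $\cL$ in each variable. Thus the data define a jet, which depends on them holomorphically.

For each type, and each choice of $e_1$, the data form a connected complex manifold. Those with an irreducible dispersion curve form the complement of a proper analytic subset, which is again connected. By Lemma 2, the data of integrable systems form an analytic subset $\mathcal I$ of this complement. We show that $\mathcal I$ is all of it.

In the examples of Section 2, the factor $\kappa$ is removed by rescaling $F$. By the proof of Lemma 1, the function $\beta$ in (\ref{E2}) agrees with (\ref{b}). A linear change of $u$ gives an arbitrary basis $r$. The forms $B$ and the function $\beta$ determine $K$ up to a term $d(z)S(w-v)$ with $d\in\cL$, and any such term is produced by (\ref{proj}). So it suffices to match $\xi$ and $\beta$.

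In the elliptic case, let $c$ have simple zeros $p_1,\dots,p_m$. Then $\xi/c=\sum k_\alpha S(z-p_\alpha)$, and dividing $\xi$ and $r$ by $c$ gives $\beta=S'(z-w)$. After a translation of $z$, these are the data of Example 3.

In the trigonometric case, for generic $c$ we have $\xi/c=\sum k_\alpha\coth(z-u^\alpha)+k_0$. Its values $k_0\pm\sum k_\alpha$ at $z=\pm\infty$ are proportional, so $k_0=\nu\sum k_\alpha$ with $\nu\ne0,\pm1$. These are the data of Example 2. In both cases $\mathcal I$ contains an open set.

In the rational case, $c$ and $e$ have degrees at most $m+3$ and $m+2$, and $c-ze$ has degree at most $m+2$. For generic data, $e/c=\sum s_\alpha/(z-p_\alpha)$ with $\sum s_\alpha=1$. The numbers $c_0,p_\alpha,s_\alpha$ are local coordinates on the space of such pairs $(c,e)$. By Example 1, $\mathcal I$ contains all data with $(p_\alpha,s_\alpha)$ in a real open set and the other parameters generic. A holomorphic function vanishing on these data vanishes identically.

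Hence all the data belong to $\mathcal I$. Uniqueness is part of Lemma 2, and Theorem 1 is proved.

\medskip
{\bf Remark 3.} The proof shows that every jet with an irreducible dispersion curve which satisfies the algebraic condition (\ref{H}) extends to an integrable system. It also shows that the rational family is the analytic continuation of Example 1, degenerations included.

\section{Classification of integrable systems with a convex quadratic entropy}

In this section $F=(|u|^2/2,f,g)$ is real, so that $B^0$ is positive definite and $T^0=0$. A trivial jet with $T^0=0$ has $T=0$, and the system is then linear by Lemma 2. Hence all jets of a nonlinear integrable system are nontrivial. Since $(1,0,0)$ is not on the dispersion curve, $\xi_1$ and $\xi_2$ have no common zeros, and $\xi_2/\xi_1$ has degree $m$ on $\Sigma$.

\subsection{Absence of the harmonic case}

We first exclude the trigonometric type. The curve $[r(z)]\subset\mathbb P^{m-1}$ is invariant under complex conjugation. As $\cL$ contains $Z$ and $Z^2$, its only singular point is the common image $[r_*]$ of $Z=0$ and $Z=\infty$. So $r_*$ can be taken real. The values of $\xi$ at these two points are also proportional, and (\ref{B}) gives $B^0(r_*,r_*)=0$. This contradicts positivity.

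In the remaining cases put $\Theta(z,w,v)=T(r(z),r(w),r(v))/\Delta$. This vector is antisymmetric, has at most simple poles on the diagonals, and satisfies
$$
\Theta^0=0,\quad \xi(z)\cdot\Theta=K(z;w,v),\quad \xi(w)\cdot\Theta=K(w;v,z),\quad \xi(v)\cdot\Theta=K(v;z,w).
$$
Away from the diagonals these equations determine $\Theta$ holomorphically, unless $\xi_2/\xi_1$ takes the same value at all three points. That locus has codimension two. So $\Theta$ has no poles off the diagonals. In particular, $T$ vanishes on every collinear triple of distinct points. Set
$$
A(z,w,v)=(z-w)(z-v)(w-v)\,\Theta .
$$

In the elliptic case $A(z,z,z)$ is entire and has the multipliers of $S$, so it vanishes. The formula for $K$ gives $c(z)=\xi(z)\cdot A(z,z,z)=0$, and the jet is trivial. This excludes the elliptic type.

In the rational case $\Theta=O(1/z)$ at infinity. Thus $A=(0,A^1,A^2)$ is a symmetric polynomial of degree at most one in each variable, and $Q(z;w,v)=\xi(z)\cdot A(z,w,v)$. Since $b^0=0$, the vector $b$ of (\ref{b}) is determined by $\beta$ and $\gamma$. By (\ref{Q}),
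\begin{equation}
b(z,w)=-\frac{A(z,z,w)}{(z-w)^2}.
\label{bA}
\end{equation}
Substituting (\ref{b}) into (\ref{D}), we find
\begin{align*}
\xi^i\cdot D_kb_{ij}&=(\xi^i\cdot b_{ik})\,\xi^k\cdot(b_{kj}-b_{ij}),\\
\xi^j\cdot D_kb_{ij}&=(\xi^j\cdot b_{kj})(\xi^k\cdot b_{ik})+(\xi^j\cdot b_{ij})\,\xi^k\cdot(b_{jk}-b_{ik})-(\xi^j\cdot b_{jk})(\xi^k\cdot b_{ij}).
\end{align*}
Only the last two components of the vectors $\xi$ enter these equations.

Let $z_i=z$ and $z_j=w$ be distinct points of a generic fibre of $\xi_2/\xi_1$, and let $z_k=v$ be generic. The line through $\xi(z)$ and $\xi(w)$ is transversal to the curve, so all terms are regular. The last two components of $\xi^i$ and $\xi^j$ are proportional, and we can eliminate $D_kb_{ij}$. The result is
$$
b(z,v)\wedge\big(b(v,w)-b(z,w)\big)+b(w,v)\wedge b(z,w)=0,
$$
where $\wedge$ is the determinant of the last two components. The residue at $v=z$ gives $A(z,z,z)\wedge\partial_zb(z,w)=0$. By (\ref{bA}), $\partial_zb=2A(z,w,w)/(z-w)^3$, and so
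\begin{equation}
A(z,z,z)\wedge A(z,w,w)=0.
\label{key}
\end{equation}
The left hand side has degree at most two in $w$. It vanishes at all $m$ points of the fibre, including $w=z$. For $m\geq3$ it is therefore identically zero. Its $w$-derivative at $w=z$ shows that the cubics $A^1(z,z,z)$ and $A^2(z,z,z)$ have zero Wronskian. Hence $A^1$ and $A^2$ are linearly dependent.

Thus $d^3f$ and $d^3g$ are linearly dependent at every point. Interchanging $f$ and $g$ if necessary, we have $d^3g=\mu(u)\,d^3f$ with $d^3f\neq0$ on an open set. The tensor $d\mu\otimes d^3f$ is then symmetric. If $d\mu\ne0$, then $d^3f$ is a nonzero multiple of $(d\mu)^3$. This is impossible, since $d^3f$ vanishes on collinear triples, whereas $d\mu(r(z))$ has only finitely many zeros. So $\mu$ is constant. After a linear change of $x,y$, the potential $g$ is quadratic and $A^2=0$.

\medskip
{\bf Remark 4.} For $m=2$ a fibre has only two points, and (\ref{key}) need not hold identically. This is what leaves room for the harmonic case of \cite{FK1}.

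\subsection{Quadratic case}

We check first that (\ref{f}) and (\ref{ode}) define an integrable system. Let $a(z,w,v)$ be the polarisation of $a$, regarded as a cubic, and put
$$
\varphi_\alpha(z)=\frac{\rho_\alpha^2}{z-p_\alpha}+\sigma_\alpha,\quad
\xi=\Big(-\sum\lambda_\alpha\varphi_\alpha,\ 1,\ \sum\varphi_\alpha\Big),\quad r^\alpha(z)=\frac{\rho_\alpha}{z-p_\alpha}.
$$
Equations (\ref{ode}) give $\partial\varphi_\alpha/\partial u^\alpha=\rho_\alpha\,a(z,z,p_\alpha)/(z-p_\alpha)^2$. Consequently, for $\alpha\neq\beta$,
$$
\frac{\partial f_{\alpha\alpha}}{\partial u^\beta}=-(\lambda_\alpha-\lambda_\beta)\rho_\beta\frac{a(p_\alpha,p_\alpha,p_\beta)}{(p_\alpha-p_\beta)^2}=\frac{\partial f_{\alpha\beta}}{\partial u^\alpha},
$$
so (\ref{f}) is a Hessian matrix. Expanding $\xi(z)\times\xi(w)/(z-w)$ in partial fractions, one obtains (\ref{E1}) with $S=1/z$ and $\kappa=1$.

Set $G_wu^\alpha=r^\alpha(w)$ and $G_wz=a(z)/(w-z)$. Then $G_wp_\alpha=a(p_\alpha)/(w-p_\alpha)$. Since $a(z,z,p)$ is linear in $p$, it can be interpolated at $p=z$ and $p=w$, which gives
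$$
G_w\varphi_\alpha(z)=\frac{a(z,z,w)}{(z-w)^2}\big(\varphi_\alpha(w)-\varphi_\alpha(z)\big).
$$
So (\ref{E2}) holds with $\beta=a(z,z,w)/(z-w)^2$.

Suppose that $a$ has three simple zeros, different from the $p_\alpha$. Then each $u^\alpha$ is a function of $p_\alpha$. A M\"obius transformation sending the zeros to $0,1,\infty$ turns the equations $\partial_j=\chi_jG_{z_j}$ into the Gibbons--Tsarev system \cite[eqs.~(45), (46)]{OS3}. The system is therefore integrable. Conditions (\ref{H}) and (\ref{D}) persist in the limit, so the same holds for all $a$ and all initial values.

Conversely, take the jet of an integrable system with $A^0=A^2=0$. Symmetric matrices have real eigenvalues, so $\Sigma$ has real points. We can thus choose $z$, $\xi$ and $r$ real, with $\deg\xi_1=m$; the sign in (\ref{B}) is adjusted by $z\to-z$. The form
$$
B^0(r(z),r(w))=\frac{\xi_1(z)\xi_2(w)-\xi_2(z)\xi_1(w)}{z-w}
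$$
is positive for $w=\bar z$. So the zeros $p_\alpha$ of $\xi_1$ are real and simple, and the residues $\rho_\alpha^2$ of $\xi_2/\xi_1$ are positive.

Define $\lambda_\alpha$ by requiring the residues of $\xi_0/\xi_1$ to be $-\lambda_\alpha\rho_\alpha^2$. The $\lambda_\alpha$ are not all equal, since the components of $\xi$ are linearly independent. We can therefore choose $\sigma_\alpha$ to match the values of $\xi_0/\xi_1$ and $\xi_2/\xi_1$ at infinity. After division by $\xi_1$ and a rotation of $u$, the vectors $\xi$ and $r$ take the form used above. By (\ref{bA}), $\beta=-A^1(z,z,w)/(z-w)^2$.

Now solve (\ref{ode}) with $a(z)=-A^1(z,z,z)$ and these initial values. The resulting integrable system has the same $B$ and $\beta$ at the base point as the given one. The two tensors $T$ differ by a trivial term with zero component $T^0$, so they coincide. By Lemma 2 the two systems coincide, and Theorem 3 is proved.

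\medskip
{\bf Remark 5.} The dispersion curve of (\ref{f}) is irreducible if, for instance, the $\lambda_\alpha$ are distinct. Equations (\ref{ode}) have the first integral $a(p)/\rho^3$. If it is nonzero, then $(p')^3={\rm const}\cdot a(p)^2$, which is the equation found for $m=2$ in \cite{FK1}. If it is zero, then $p$ is constant, and $\rho$ and $\sigma$ are polynomials in $u^\alpha$.

\section{Concluding remarks}

For an irreducible dispersion curve, the symmetry of the third derivatives of the potentials reduces integrability to the functional equation (\ref{FE}), which can be solved for all $m$ at once. Three questions remain open here.

\medskip\noindent
1. Reducible dispersion curves are not covered. The example in \cite[Sect.~2, Example 2]{FK3} shows that the Haantjes condition does not imply integrability for such curves.

\medskip\noindent
2. For $m=3$, the convex systems of Theorem 2 have a smooth dispersion cubic, and so are strictly hyperbolic. Their shock waves have not been studied.

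\medskip\noindent
3. The function $L$ in Example 3 suggests that dispersive deformations of (\ref{ell}) should be sought in the multi-component DKP hierarchy \cite{SZ}.

\end{document}
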